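\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prob}{Problem}
\theoremstyle{definition}\newtheorem*{defn}{Definition}

\def\Z{\mathbb{Z}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title[Minimal percolating sets in the grid]{A short proof of the bounds on minimal percolating sets in the grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morris showed that in two-neighbour bootstrap percolation on $[n]^2$, the largest minimal percolating set has size between $4n^2/33 + o(n^2)$ and $(n+2)^2/6$. We give a short, self-contained proof of his theorem, for all rectangular grids. Our construction has density $2/15$, and so it also disproves his conjecture that the constant $4/33$ is sharp.
\end{abstract}

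\maketitle

\section{Introduction}

In \emph{two-neighbour bootstrap percolation} on a graph, we begin with a set $A$ of infected sites, and repeatedly infect any site that has two or more infected neighbours. We say that $A$ \emph{percolates} if the infection reaches every site, and that it is a \emph{minimal percolating set} if, in addition, the same is true of no proper subset of $A$.

The model is due to Chalupa, Leath and Reich~\cite{CLR}, and is best understood when $A$ is a random subset of the grid $[n]^2$. Aizenman and Lebowitz~\cite{AL} found the order of the critical probability, and Holroyd~\cite{Hol} determined it asymptotically. On the extremal side, it is well known that the smallest percolating sets in $[n]^2$ have $n$ elements. Bollob\'as asked how large a minimal percolating set can be. Writing $E(m,n)$ for the largest size of such a set in $[m] \times [n]$, Morris~\cite{Mor} proved that
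\begin{equation}\label{morris}
\frac{4mn}{33} - O\big( m^{3/2} + n\sqrt{m} \big) \;\le\; E(m,n) \;\le\; \frac{(m+2)(n+2)}{6}
\end{equation}
for all $m,n \ge 2$, and conjectured that $E(n,n)/n^2 \to 4/33$. The question has since been studied for hypercubes and trees by Riedl~\cite{R1,R2}, and for Hamming graphs by Dratman, Gonz\'alez and Grippo~\cite{DGG}, but we know of no other proof of~\eqref{morris}, and of no improvement to it.

In this note we shall give a much shorter proof, which yields a little more.

\begin{thm}\label{main}
If $m,n \ge 2$, then
$$\frac{2}{15}(m-1)\big( n - 2\lceil \log_2 m \rceil - 1 \big) \;\le\; E(m,n) \;\le\; \frac{(m+2)(n+2)}{6}.$$
\end{thm}

The left-hand side is $2mn/15 - O(m \log m + n)$. Since $2/15 > 4/33$, Theorem~\ref{main} implies~\eqref{morris} and shows that the conjecture is false.

Our construction follows that of Morris, who glues together sets with two protected corners, using three extra columns and two extra sites for each join. We observe that one protected corner is enough. This allows the initial blocks to have width two rather than eight, and to fit any rectangle exactly, so that a single recursion replaces his three stages and his monotonicity lemma.

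The main simplification is in the upper bound. As in~\cite{Mor}, we treat widths up to three separately, and otherwise split off a maximal internally spanned rectangle. The difficulty is that this rectangle may overlap the one spanned by the remaining sites. Morris deals with this by splitting a second time and considering seven cases. We instead count the sites in the \emph{neighbourhood} of a set, a quantity which is additive over sets that do not interact, and we carry through the induction a second inequality, for sets with a protected corner. Only two cases remain.

Section~\ref{basic} contains the definitions and the gluing lemma. The lower bound is deduced in Section~\ref{lower}, the upper bound is proved in Section~\ref{upper}, and Section~\ref{open} records what is left open.

\section{Critical corners}\label{basic}

We work in $\Z^2$ with the graph distance, and write $A + v$ and $A - v$ for $A \cup \{v\}$ and $A \setminus \{v\}$. The \emph{closure} $\<A\>$ is the set of sites eventually infected by $A$; we say that $A$ \emph{spans} $\<A\>$, and is \emph{closed} if $\<A\> = A$. Rectangles are closed, so $A$ percolates in a rectangle $V \supset A$ exactly when it spans $V$. Two sets are \emph{near} if they are at distance at most $2$, and \emph{far} otherwise. A row is \emph{occupied} if it meets the set under discussion, and \emph{empty} if not. We shall use the following standard facts (see~\cite{AL,Hol}) throughout.

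\begin{obs}\label{facts}
Let $A \subset \Z^2$ be finite.
\begin{enumerate}
\item[$(a)$] A union of pairwise far closed sets is closed, and two near rectangles span their bounding box.
\item[$(b)$] $\<A\>$ is a union of pairwise far rectangles, called its \emph{components}. Each is both the closure and the bounding box of the part of $A$ that it contains.
\item[$(c)$] If $A$ spans a rectangle $V$, then the first and last rows of $V$ are occupied, and no two consecutive rows of $V$ are empty. The converse holds if $A \subset V$ and some subset of $A$ spans a rectangle as wide as $V$.
\end{enumerate}
\end{obs}

\begin{proof}
Far sets have no common neighbour. Near rectangles are connected by infected sites after one step, and a rectangle with an infected neighbour grows by a whole row or column. This gives $(a)$. For $(b)$, start from single sites and merge near rectangles for as long as possible. For $(c)$, note that two consecutive empty rows can never be infected, while a rectangle of full width is near every site of $V$ within two rows of it.
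\end{proof}

Let $U(A)$ denote the union of the closures of all proper subsets of $A$.

\begin{defn}
Suppose that $A$ spans a rectangle. A corner $z$ of this rectangle is a \emph{critical corner} of $A$ if $z \notin U(A)$.
\end{defn}

This is a weakening of the corner-avoiding property of~\cite{Mor}. In the language of graph convexity, it makes $A$ a Carath\'eodory set (see~\cite{BCDRS,DGG}). Let $F(m,n)$ be the largest size of a set that spans $[m] \times [n]$ and has a critical corner. Such a set is a minimal percolating set, so $F(m,n) \le E(m,n)$. By reflecting it, we may put its critical corner in any of the four positions.

\begin{lemma}\label{block}
If $m,n \ge 2$, then $F(m,n) \ge 2(n-1)/3$.
\end{lemma}

\begin{proof}
Take the top row of $V = [m] \times [n]$, together with the sites $(1,y) \in V$ with $y \not\equiv 2 \pmod 3$. This set percolates; let $A$ be a minimal percolating subset of it. By Observation~\ref{facts}$(c)$, $A$ retains each of these sites $(1,y)$ with $y \le n-2$. It also retains $(m,n)$, so $|A| \ge (2n-5)/3 + 1$.

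Suppose that $A' \subset A$ infects the corner $(m,1)$. The component containing this corner has a site of $A'$ in row $1$ and a site of $A'$ in column $m$. These can only be $(1,1)$ and $(m,n)$, so the component is $V$, and hence $A' = A$. Thus $(m,1)$ is critical.
\end{proof}

The next lemma is a one-corner version of the gluing lemma of~\cite{Mor}.

\begin{lemma}\label{glue}
If $m,m',n \ge 2$, then $F(m+m'+3,n+2) \ge F(m,n) + F(m',n) + 2$.
\end{lemma}

\begin{proof}
Set $M = m+m'+3$. Choose sets $B$ and $C$, of sizes $F(m,n)$ and $F(m',n)$, which span
$$S = [1,m] \times [1,n] \qquad \text{and} \qquad T = [m+4,M] \times [1,n],$$
and have critical corners $(m,1)$ and $(m+4,n)$ respectively. Let $p = (m+1,0)$, $q = (m+3,n+1)$ and $A = B \cup C \cup \{p,q\}$ (see Figure~\ref{fig}). Then $B+p$ and $C+q$ span the near rectangles
$$S' = [1,m+1] \times [0,n] \qquad \text{and} \qquad T' = [m+3,M] \times [1,n+1],$$
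so $A$ spans $[1,M] \times [0,n+1]$.

The only site of $S$ near $p$ is the critical corner of $B$. Hence every proper subset of $B+p$ has its closure inside $S+p$, which is far from $T'$. So if we delete from $A$ any site of $B+p$, the infection stays inside $(S+p) \cup T'$. Symmetrically, if we delete any site of $C+q$, it stays inside $S' \cup (T+q)$. Neither set contains $z = (M,0)$, so $z$ is a critical corner of $A$.
\end{proof}

\begin{figure}[ht]
$$\begin{array}{|c|c|c|c|c|c|c|}
\hline
 & & & \phantom{\bullet} & q & & \\ \hline
\bullet & \bullet & & & & & \bullet \\ \hline
 & & & & & & \\ \hline
\bullet & & & & & \bullet & \bullet \\ \hline
 & & p & & & & z \\ \hline
\end{array}$$
\caption{Gluing two blocks of width two. The corner $z$ is infected only if all six dots, $p$ and $q$ are present.}\label{fig}
\end{figure}

\section{A dense minimal set}\label{lower}

We now glue $k$ blocks together along a balanced binary tree. Each block uses five columns, and each level of the tree uses two rows.

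\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
We claim that
$$F(m,n) \;\ge\; \frac{2k(n-2t-1)}{3} \qquad \text{if } \; 1 \le k \le 2^t, \;\; m \ge 5k-3 \; \text{ and } \; n \ge 2t+2.$$
We use induction on $t \ge 0$. If $k = 1$, the claim follows from Lemma~\ref{block}. Otherwise, write $k = k_1 + k_2$ with $1 \le k_i \le 2^{t-1}$, and $m = m_1 + m_2 + 3$ with $m_i \ge 5k_i - 3$. By Lemma~\ref{glue} and the induction hypothesis,
$$F(m,n) \;\ge\; F(m_1,n-2) + F(m_2,n-2) \;\ge\; \frac{2(k_1+k_2)(n-2t-1)}{3},$$
as claimed. Now take $k = \lfloor (m+3)/5 \rfloor \ge (m-1)/5$ and $t = \lceil \log_2 m \rceil$, and note that there is nothing to prove if $n \le 2t+1$.
\end{proof}

\section{The upper bound}\label{upper}

Call a set a \emph{cluster} if it is a minimal percolating set of some rectangle. Equivalently, it spans a rectangle and none of its sites lies in the closure of the others. Hence any subset of a cluster that spans a rectangle is again a cluster, which we call a \emph{subcluster}. In particular, the union of two subclusters with near closures is a subcluster. The width and height of a cluster are those of its closure. A \emph{line} is a cluster of width or height $1$. Note that the ends of its closure belong to the line, and that deleting an end leaves a line or the empty set.

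We begin by describing the clusters that cannot be obtained by adding one site to a smaller cluster.

\begin{lemma}\label{split}
Let $A$ be a cluster spanning $V = [m] \times [n]$, with $|A| \ge 2$, and suppose that $A - v$ is not a cluster for any $v \in A$. Then, after reflecting $V$ if necessary, $A$ is the disjoint union of clusters $B$ and $C$ with closures
$$S = [1,k] \times [1,\ell] \qquad \text{and} \qquad T = [k',m] \times [\ell',n],$$
where $2 \le k < m$, $\,2 \le \ell < n$ and $k',\ell' \ge 2$. Moreover, $|C| \ge 2$, the set $U(C)$ is far from $S$, the corner $(k',\ell')$ of $C$ is critical, and
\begin{equation}\label{gap}
(m-k) + \max\{\ell'-\ell,\,0\} \ge 3, \qquad (n-\ell) + \max\{k'-k,\,0\} \ge 3.
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be a maximal proper subcluster, let $S = \<B\>$, and let $C = A \setminus B$, so that $|C| \ge 2$. Suppose that $C' \subset C$ and that $\<C'\>$ is near $S$. Some component of $\<C'\>$ is then near $S$, and its sites extend $B$ to a larger subcluster. By maximality, that component contains all of $C$. Thus $U(C)$ is far from $S$. On the other hand, $\<C\>$ is near $S$, since $A$ spans a rectangle, and so $T = \<C\>$ is a single rectangle.

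No proper subcluster has width $m$. Indeed, a maximal such subcluster could be extended by a single site $v$, by Observation~\ref{facts}$(c)$, and so would equal $A - v$. Likewise, none has height $n$. Since $V$ is the bounding box of $S \cup T$, these two rectangles therefore contain opposite corners of $V$, and we may write them as above, with $k < m$, $\ell < n$ and $k',\ell' \ge 2$.

In this position, the distance between $S$ and $T$ is attained at the corner $(k',\ell')$ of $T$, and also at the corner $(k,\ell)$ of $S$. So $(k',\ell')$ is near $S$, and hence is not in $U(C)$. If $B$ were a line, then its ends would be $(1,1)$ and $(k,\ell)$, and $A - (1,1)$ would be a cluster. Thus $k,\ell \ge 2$. Finally, $C$ has a site in row $\ell'$ and a site in column $k'$. These lie in $U(C)$, so they are far from $S$, which gives~\eqref{gap}.
\end{proof}

We next deal with narrow rectangles.

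\begin{lemma}\label{narrow}
If $A$ is a cluster of width $m \in \{2,3\}$ and height $n \ge m$, then $6|A| \le (m+2)(n+2)$.
\end{lemma}

\begin{proof}
For a cluster $D$ of height $h$, set $e(D) = 3|D| - 2h$. We first show that if $A$ is any cluster and $D$ is a subcluster of the same width, then
\begin{equation}\label{rows}
e(A) \;\le\; e(D) + j,
\end{equation}
where $j \le 2$ is the number of rows bordering $\<D\>$ that meet $A$. Let $t$ be the top row of $\<D\>$, and suppose that $\<A\>$ has $r$ rows above it. By Observation~\ref{facts}$(c)$ and minimality, each of these contains at most one site of $A$, and no three consecutive rows among $t,\ldots,t+r$ are all occupied. Any $s$ consecutive rows in this range thus include at most $(2s+2)/3$ occupied ones. Since row $t$ is occupied, there are at most $(2r+1)/3$ sites above $\<D\>$, and at most $2r/3$ if row $t+1$ is empty. The same holds below $\<D\>$, and $A \cap \<D\> = D$, so~\eqref{rows} follows.

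We now bound $e(A)$ for each width in turn, writing $W$ for a minimal subcluster as wide as $A$.

\medskip
\noindent \emph{Width $1$.} Taking $D$ to be the bottom site of $A$ gives $e(A) \le 2$.

\medskip
\noindent \emph{Width $2$.} The conclusion of Lemma~\ref{split} requires width at least $3$, so $W$ consists of a subcluster in one column and a site in the other. That site is within one row of the closure of the subcluster, and hence within one row of one of its sites. So $A$ contains a diagonally or horizontally adjacent pair $D$. If there is a diagonal pair, then $e(D) = 2$. If not, then $e(D) = 4$ and $j = 0$. Either way $e(A) \le 4$, that is, $6|A| \le 4(n+2)$.

\medskip
\noindent \emph{Width $3$.} Suppose first that Lemma~\ref{split} applies to $W$. Then $B$ and $C$ have width at most $2$ and $k = 2$, so by~\eqref{gap} a row separates $S$ from $T$. Hence $e(W) \le 4 + 4 - 2 = 6$, and $W$ has height at least $4$. Applying~\eqref{rows} to $W$, and noting that $n \ge 4 + j$, we obtain $6|A| \le 4n + 12 + 2j \le 5(n+2)$.

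Otherwise, there are a subcluster $B$ of width at most $2$ and a site $v \in A$ such that $B + v$ is a cluster of width $3$. Fix $v$, and choose $B$ to be maximal. If $B$ has width $1$, or if $v$ lies above or below $\<B\>$, then $e(B+v) \le 5$. If neither holds, then $e(B+v) \le 7$, and we claim that $j = 0$. Indeed, a site $u \in A$ in a bordering row would be near $\<B\>$. Then $B + u$ would either have width $2$, contradicting the choice of $B$, or have width $3$ and infect $v$, contradicting the minimality of $A$. So $3|A| \le 2n + 7$ by~\eqref{rows}. This gives $6|A| \le 5(n+2)$ if $n \ge 4$, and also if $n = 3$, as then $|A| \le 4$.
\end{proof}

For $X \subset \Z^2$, let $N(X)$ be the set of sites at distance at most $1$ from $X$. Far sets have disjoint neighbourhoods. If $V$ is an $m \times n$ rectangle, then $N(V)$ consists of $V$ and four \emph{margins}, one along each side, and
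$$|N(V)| \;=\; (m+2)(n+2) - 4.$$
Given a cluster $A$ with $|A| \ge 2$ and a critical corner $z$, let $N_z(A)$ be the union of $N(U(A))$ and the margins along the two sides of $\<A\>$ that do not contain $z$. (A line with two or more sites has no critical corner, so the four sides are distinct.) Note that $N_z(A) \subset N(\<A\>)$.

The upper bound in Theorem~\ref{main} is part $(a)$ of the following statement. Call a line \emph{long} if it has at least three sites.

\begin{thm}\label{strong}
Let $A$ be a cluster that is not a long line, and let $V = \<A\>$.
\begin{enumerate}
\item[$(a)$] $|N(V)| \ge 6|A| - 4$.
\item[$(b)$] If $|A| \ge 2$ and $z$ is a critical corner of $A$, then $|N_z(A)| \ge 6|A| - 8$.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $|A|$. If $A$ is a line with one or two sites, then $|N(V)|$ is at least $5$ or $8$ respectively, and $(b)$ is vacuous. So let $V = [m] \times [n]$ with $m,n \ge 2$.

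\medskip
\noindent Case 1: $B = A - v$ is a cluster for some $v \in A$.
\medskip

We may assume that $B$ is not a long line. For if it is, with ends $u$ and $u'$, then $\<B-u\>$ and $\<B-u'\>$ cover $\<B\>$, so $v$ is near one of them, say $\<B-u\>$. Then $A - u$ is a cluster and not a line, and we use $u$ in place of $v$.

Let $S = \<B\>$, so that $|N(S)| \ge 6|A| - 10$ by induction. Since $S \ne V$, we may assume by symmetry that $S$ misses the top row of $V$, which therefore contains $v$. If $m,n \ge 4$, then $|N(V)| \ge |N(S)| + m + 2 \ge 6|A| - 4$. Otherwise $(a)$ follows from Lemma~\ref{narrow}.

For $(b)$, note that $N_z(A)$ contains $N(S)$, the site directly above $v$, and one of the sites $(0,n)$ and $(m+1,n)$. The last two are not in $N(S)$, so $|N_z(A)| \ge 6|A| - 8$.

\medskip
\noindent Case 2: There is no such $v$.
\medskip

Apply Lemma~\ref{split}, and let $w = (k',\ell')$. Neither $B$ nor $C$ is a line, so by induction
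$$|N(S)| \ge 6|B| - 4 \qquad \text{and} \qquad |N_w(C)| \ge 6|C| - 8.$$
The sets $N(S)$ and $N_w(C)$ are disjoint, because $U(C)$ is far from $S$, and the top and right margins of $T$ are at distance at least $2$ from $S$. Since $N_w(C) \subset N(T)$, it follows that
\begin{equation}\label{two}
|N(S) \cup N(T)| \;\ge\; 6|A| - 12.
\end{equation}

The remaining sites are found in the margins of $V$, beside the two corners missed by $S \cup T$. Let
\begin{align*}
P &= \{(x,0) : k < x \le m\} \,\cup\, \{(m+1,y) : 1 \le y < \ell'\},\\
Q &= \{(0,y) : \ell < y \le n\} \,\cup\, \{(x,n+1) : 1 \le x < k'\}.
\end{align*}
These sets are disjoint from each other and from $N(S) \cup N(T)$. As $\ell,\ell' \ge 2$, we have $\max\{\ell'-\ell,0\} \le \ell' - 2$, and so $|P| = (m-k) + (\ell'-1) \ge 4$ by~\eqref{gap}. Similarly $|Q| \ge 4$. Together with~\eqref{two}, this proves $(a)$.

For $(b)$, note that $S \cup T \subset U(A)$, so $N_z(A) \supset N(S) \cup N(T)$, and $z$ is either $(1,n)$ or $(m,1)$. If $z = (1,n)$ then $N_z(A)$ also contains $P$, and if $z = (m,1)$ then it contains $Q$. By~\eqref{two}, $|N_z(A)| \ge 6|A| - 8$, and the induction is complete.
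\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
A minimal percolating set $A$ in $V = [m] \times [n]$, with $m,n \ge 2$, is a cluster and not a line. So $6|A| \le |N(V)| + 4 = (m+2)(n+2)$, by Theorem~\ref{strong}$(a)$.
\end{proof}

\section{An open problem}\label{open}

Morris~\cite{Mor} also proved that $E(n,n)/n^2$ converges. By Theorem~\ref{main}, the limit lies in $[2/15,1/6]$. Both constants arise from blocks of width two with two sites in every three rows: the upper bound corresponds to leaving two columns between consecutive blocks, whereas our construction leaves three. We do not know whether the third column is needed.

\begin{prob}
Is it true that $E(n,n) = \big( 2/15 + o(1) \big) n^2$?
\end{prob}

\end{document}
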